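\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp degree bounds for modular invariants]
{Sharp degree bounds for modular invariants of dihedral and other finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a minimal generating set for the invariant ring of every
representation of the dihedral group $D_{2n}$, $n$ odd, over an algebraically
closed field of characteristic two. This yields the optimal form of a degree
bound of Kohls and Sezer, which has to be corrected for composite $n$, and a
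closed formula for the Noether number whenever there is a faithful
indecomposable summand. We then pass to an arbitrary finite group $G$ in
characteristic $p$, with Sylow $p$-subgroup $P$. We show that the invariants of
any representation $V$ are generated in degrees at most
$\max\{|G|,\,c(|P|-1)+|G|-|P|\}$, where $c=\dim V-\dim(V^*)^P$. This contains
Noether's bound, improves Symonds' bound, and is attained for every value of
$|P|$. Finally, we compute the separating Noether number of all dihedral groups
in all positive characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a finite dimensional vector space $V$
over an algebraically closed field $F$, and let $F[V]^G$ be the algebra of
polynomial functions on $V$ that are constant on the orbits. The Noether number
$\beta(G,V)$ is the least $d$ such that the invariants of degree at most $d$
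generate $F[V]^G$. If $|G|$ is invertible in $F$, then $\beta(G,V)\le |G|$. This
is Noether's bound, proved in this generality by Fleischmann \cite{Fl} and
Fogarty \cite{Fo}. In the modular case the Noether number grows with the
representation, as Richman \cite{Ri} discovered. The general estimate here is
due to Symonds \cite{Sy} and reads $\beta(G,V)\le(\dim V)(|G|-1)$ for
$\dim V,|G|\ge2$. Separating the orbits is easier than generating the ring. The
least $d$ such that the invariants of degree at most $d$ separate the orbits in
every representation is called $\beta_{\sep}(G)$, and it never exceeds $|G|$.
Background on both numbers can be found in \cite{DK} and \cite{KK}.

Our starting point is the work of Kohls and Sezer \cite{KS} on the dihedral
group $D_{2n}$ of order $2n$, with $n$ odd, in characteristic two. Apart from
trivial summands, a representation is a sum of $r$ two-dimensional modules on
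which the rotations act non-trivially and $s$ on which they act trivially.
Theorem 4 of \cite{KS} states that $\beta(D_{2n},V)\le s+\max\{r,n\}$, which is
far below Symonds' bound. The proof uses a zero-sum lemma from Schmid's work
\cite{Sc} in characteristic zero. In the sequel \cite{KS2}, Kohls and Sezer point
out that this lemma, in the form required, needs $n$ to be prime. For prime $n$
and $r\ge1$ they also show there that $s+\max\{r,n\}$ is the top degree of the
coinvariants. Chen \cite{Ch} found minimal generators and the Noether number for
sums of copies of the standard representation when $n+1$ is a power of two.

In Section \ref{dihedral} we give a minimal generating set for every odd $n$ and
every $V$. We deduce that the largest Noether number for given $r\ge1$ and $s$
is exactly
\[
s+\max\{\,n,\ r+n/\ell-1\,\},
\]
where $\ell$ is the least prime factor of $n$. So the bound of \cite{KS} is
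false for every composite $n$. For prime $n$ it turns out to be an equality for
every $V$ with $r\ge1$. More generally, we obtain a closed formula for
$\beta(D_{2n},V)$ whenever $V$ has a faithful indecomposable summand.

The main feature of the dihedral bound is that its growth with $V$ does not
depend on the odd part of the group order. In Section \ref{general} we prove
that the analogous statement holds for all finite groups and all primes. If $F$
has characteristic $p$, $P$ is a Sylow $p$-subgroup of $G$, and
$c=\dim V-\dim(V^*)^P$, then
\begin{equation}\label{main}
\beta(G,V)\le\max\{\,|G|,\ c\,(|P|-1)+|G|-|P|\,\}.
\end{equation}
For $P=1$ this is Noether's bound. For $P\ne1$ and $\dim V\ge2|G|$ it implies
that $|G|$ can be replaced by $|P|$ in Symonds' bound. The proof applies
Symonds' theorem to the subgroups of $P$ and combines it with a variant of an
identity of Benson. We also show that \eqref{main} is close to optimal for all
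group orders: for prescribed $|G|$, $|P|>1$ and $c\ge5$ there is an example
within $|P|-2$ of the bound, and an example with equality if $[G:P]$ is coprime
to $|P|-1$. For dihedral groups with even $n$ in characteristic two,
\eqref{main} applies, but we do not determine the exact Noether numbers.

Section \ref{separating} concerns separating invariants. We show that
$\beta_{\sep}(D_{2n})=n+n_p$ for every $n$ and in every characteristic $p>0$,
where $n_p$ is the $p$-part of $n$. For $p=2$ and odd $n$ this is
\cite[Theorem 6]{KS}. The proof given there depends on the bound
$s+\max\{r,n\}$, so our argument also completes it for composite $n$.

\section{Notation and Conventions}\label{notation}

Throughout, $F$ is algebraically closed. We write $A_+$ for the ideal of
positive degree elements of a graded algebra $A$. An invariant is
\emph{decomposable} if it lies in $(F[V]^G_+)^2$. Homogeneous invariants of
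positive degree form a minimal generating set if and only if their classes form
a basis of $F[V]^G_+/(F[V]^G_+)^2$. Hence $\beta(G,V)$ is the largest degree of
an indecomposable homogeneous invariant.

The following notation is in force until the end of Section \ref{dihedral}. The
field $F$ has characteristic two, $n\ge3$ is odd, and $G=D_{2n}$ is generated by
a rotation $\rho$ of order $n$ and a reflection $\sigma$. Fix $\lambda\in F^*$
of order $n$. For $j\in\ZZ/n\ZZ$ let $W_j$ be the two-dimensional module with
coordinate functions $x,y$ such that $\sigma$ swaps $x$ and $y$,
$\rho(x)=\lambda^jx$ and $\rho(y)=\lambda^{-j}y$. By \cite[Lemma 1]{KS}, every
$G$-module is a direct sum of modules $W_j$ and trivial modules. A trivial
summand only adjoins a variable to the invariant ring, so we take
\[
V=W_{m_1}\oplus\dots\oplus W_{m_k},\qquad F[V]=F[x_1,y_1,\dots,x_k,y_k],\qquad
k\ge1 .
\]
Let $r$ be the number of indices $i$ with $m_i\neq0$, and let $s=k-r$. For a
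divisor $d$ of $n$ put
\[
k_d=|\{i:\ d\text{ divides }m_i\}| .
\]
Thus $2k_d$ is the dimension of the fixed space of the rotation subgroup of
order $d$. In particular $k_1=k$ and $k_n=s$. The summand $W_{m_i}$ is faithful
exactly when $m_i$ is coprime to $n$.

Let $M^\rho$ be the set of $\rho$-invariant monomials. For $\mu\in M^\rho$ we
write $\Tr(\mu)=\mu+\sigma(\mu)$. The orbit sum $o(\mu)$ is $\mu$ if
$\sigma(\mu)=\mu$, that is, if $\mu$ is a monomial in the products $x_iy_i$, and
it is $\Tr(\mu)$ otherwise. Since $\rho$ scales the monomials and $\sigma$
permutes them, the distinct orbit sums form a basis of $F[V]^G$.

We grade $F[V]$ by $\NN^k$, giving both $x_i$ and $y_i$ the $i$-th unit vector
$e_i$ as multidegree. This grading is preserved by $G$. We put
$|a|=a_1+\dots+a_k$. Let $\Gamma\subseteq\NN^k$ be the set of multidegrees of
the monomials in $M^\rho$. We call $a\in\Gamma$ \emph{rigid} if $a\ne0$ and
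$a-2e_i\notin\Gamma$ for all $i$. The second condition says that no monomial in
$M^\rho$ of multidegree $a$ is divisible by any of the products $x_iy_i$.

\section{Generating invariants of dihedral groups}\label{dihedral}

As in \cite{KS}, we decompose invariants by means of the identity
\begin{equation}\label{product}
\Tr(\mu_1)\Tr(\mu_2)=\Tr(\mu_1\mu_2)+\Tr(\mu_1\sigma(\mu_2)),\qquad
\mu_1,\mu_2\in M^\rho .
\end{equation}
We first show that rigidity can be read off from a single monomial.

\begin{lemma}\label{split}
Let $\mu\in M^\rho$ have multidegree $a\neq0$, and assume that no $x_iy_i$
divides $\mu$. Then the monomials in $M^\rho$ of multidegree $a$ are precisely
the $\mu_1\sigma(\mu_2)$, where $\mu=\mu_1\mu_2$ with $\mu_1,\mu_2\in M^\rho$.
Moreover, $a$ is rigid if and only if $\mu_1$ and $\mu_2$ are coprime in every
such factorization.
\end{lemma}

\begin{proof}
Write $\mu=\prod u_i^{a_i}$ with $u_i\in\{x_i,y_i\}$. An arbitrary monomial of
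multidegree $a$ has the form
$\prod u_i^{a_i-b_i}\sigma(u_i)^{b_i}=\mu_1\sigma(\mu_2)$, where
$\mu_2=\prod u_i^{b_i}$ and $\mu_1=\mu/\mu_2$. If $\rho$ multiplies $\mu_2$ by
$\zeta$, then it multiplies $\mu_1\sigma(\mu_2)$ by $\zeta^{-2}$. Since $n$ is
odd, $\zeta^{-2}=1$ is equivalent to $\zeta=1$. This proves the first claim. The
second follows because $x_iy_i$ divides $\mu_1\sigma(\mu_2)$ exactly when $u_i$
divides both $\mu_1$ and $\mu_2$.
\end{proof}

\begin{theorem}\label{generators}
For each rigid $a$ choose one monomial $\mu_a\in M^\rho$ of multidegree $a$.
Then
\[
\{x_iy_i:\ 1\le i\le k\}\ \cup\ \{\mu_a+\sigma(\mu_a):\ a\text{ rigid}\}
\]
is a minimal generating set of $F[V]^G$. In particular, $\beta(G,V)$ is the
maximum of $2$ and the numbers $|a|$ with $a$ rigid.
\end{theorem}

\begin{proof}
Let $\mu\in M^\rho$ have multidegree $a\ne0$. If $x_iy_i$ divides $\mu$, then
$o(\mu)=x_iy_i\,o(\mu/x_iy_i)$ is either equal to $x_iy_i$ or decomposable. So
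assume that no $x_iy_i$ divides $\mu$. Then $o(\mu)=\Tr(\mu)$.

If $a$ is not rigid, Lemma \ref{split} gives a factorization $\mu=\mu_1\mu_2$ in
$M^\rho$ whose factors share a variable. Then $\mu_1\sigma(\mu_2)=x_iy_i\nu$ for
some $i$ and some $\nu\in M^\rho$, and \eqref{product} becomes
$o(\mu)=\Tr(\mu_1)\Tr(\mu_2)+x_iy_i\Tr(\nu)$. This is decomposable, also when
$\nu=1$, because $\Tr(1)=0$. If $a$ is rigid, then $\mu_a=\mu_1\sigma(\mu_2)$
for some factorization $\mu=\mu_1\mu_2$ in $M^\rho$. If one factor is $1$, then
$o(\mu)=o(\mu_a)$. Otherwise $o(\mu)+o(\mu_a)$ is decomposable by
\eqref{product}. Hence the given set generates.

Since $2e_i$ is not rigid, the listed invariants have pairwise different
multidegrees. For minimality it is therefore enough to show that each of them is
indecomposable. This is clear for $x_iy_i$, because a decomposable invariant of
multidegree $2e_i$ is a scalar multiple of $(x_i+y_i)^2$. Now let $a$ be rigid,
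and let $\varepsilon$ be the linear form on the invariants of multidegree $a$
that takes the value $1$ on every orbit sum. The decomposable invariants of
multidegree $a$ are spanned by products $o(\mu_1)o(\mu_2)$ with
$\mu_1,\mu_2\in M^\rho\setminus\{1\}$. By rigidity, none of $\mu_1$, $\mu_2$,
$\mu_1\mu_2$, $\mu_1\sigma(\mu_2)$ is divisible by any $x_iy_i$, so none of them
is fixed by $\sigma$. By \eqref{product}, $\varepsilon$ takes the value $1+1=0$
on such a product. As $\varepsilon(o(\mu_a))=1$, the invariant $o(\mu_a)$ is
indecomposable.
\end{proof}

To bound the rigid multidegrees we use Kneser's addition theorem, see
\cite[Chapter 6]{Gr}. It says that if $X_1,\dots,X_t$ are non-empty subsets of a
finite abelian group, $\Sigma=X_1+\dots+X_t$, and $L=\{g: g+\Sigma=\Sigma\}$,
then $|\Sigma|\ge\sum_j|X_j+L|-(t-1)|L|$. The next lemma replaces the lemma of
Schmid.

\begin{lemma}\label{kneser}
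For every finite sequence in a finite abelian group $A$ there is a subgroup
$K\le A$ with the following properties.
\begin{enumerate}
\item[(a)] At most $[A:K]$ terms of the sequence lie outside $K$.
\item[(b)] If any two terms are deleted, then every element of $K$ is the sum of
a possibly empty subsequence of the remaining terms.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A$ satisfies (a). Let $K$ be minimal among the subgroups that satisfy
(a). Delete two terms, and let $h_1,\dots,h_t$ be those remaining terms that lie
in $K$. Put $\Sigma=\{0,h_1\}+\dots+\{0,h_t\}$, with $\Sigma=\{0\}$ if $t=0$, and
let $L$ be the stabilizer of $\Sigma$. Then $L\subseteq\Sigma\subseteq K$.

Suppose that $\Sigma\ne K$, so that $L\ne K$. If exactly $e$ of the $h_j$ lie
outside $L$, then Kneser's theorem gives $(e+1)|L|\le|\Sigma|\le|K|-|L|$. Hence
at most $e+2\le[K:L]$ terms of the original sequence lie in $K\setminus L$. If
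$K=A$, this says that $L$ satisfies (a). If $K\ne A$, then at most
$[A:K]+[K:L]$ terms lie outside $L$. Both indices are at least $2$, so their sum
is at most their product $[A:L]$, and again $L$ satisfies (a). This contradicts
the minimality of $K$.
\end{proof}

\begin{theorem}\label{formula}
We have
\[
k\ \le\ \beta(G,V)\ \le\ \max\bigl(\{k\}\cup\{d+k_d:\ d\mid n,\ d>1\}\bigr).
\]
The second inequality is an equality if at least one $m_i$ is coprime to $n$.
\end{theorem}

For $V=W_1^{\oplus k}$ we get $\beta(G,V)=\max\{k,n\}$, which is
\cite[Corollary 1.3]{Ch} when $n+1$ is a power of two. If $n$ is a prime power,
the theorem gives the Noether number of every $V$ with $r\ge1$, after factoring
out the kernel of the action.

\begin{proof}
The right hand side is at least $n>2$. So by Theorem \ref{generators} the upper
bound only has to be checked for the numbers $|a|$ with $a$ rigid. Write
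$\mu_a=\prod u_i^{a_i}$ with $u_i\in\{x_i,y_i\}$, and
$\rho(u_i)=\lambda^{g_i}u_i$ with $g_i=\pm m_i$. Apply Lemma \ref{kneser} to the
sequence in $\ZZ/n\ZZ$ that consists of $a_i$ copies of $g_i$ for each $i$. We
obtain a subgroup $K=d\ZZ/n\ZZ$ of index $d$.

Suppose that $g_i\in K$ and $a_i\ge2$. We delete two copies of $g_i$ and write
$-g_i$ as a sum of remaining terms. This gives a divisor $\nu$ of $\mu_a/u_i^2$
with $u_i\nu\in M^\rho$. Both $u_i\nu$ and $\mu_a/u_i\nu$ are divisible by
$u_i$, which contradicts Lemma \ref{split}. Hence at most $k_d$ terms of the
sequence lie in $K$. At most $d$ terms lie outside $K$, and none do if $d=1$.
This proves the upper bound.

For the lower bounds let $I\subseteq\{1,\dots,k\}$ be non-empty. The multidegree
of $\prod_{i\in I}x_i^n$ lies in $\Gamma$. Subtract vectors $2e_i$ from it for as
long as this is possible within $\Gamma$. The process ends with a rigid $a$ such
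that $a_i$ is odd for $i\in I$ and zero for $i\notin I$. The choice
$I=\{1,\dots,k\}$ shows that $\beta(G,V)\ge k$. Now assume that $m_j$ is coprime
to $n$, let $d>1$ divide $n$, and choose $I=\{j\}\cup\{i: d\mid m_i\}$. Since
$\mu_a=\prod u_i^{a_i}$ is $\rho$-invariant, we have $a_jm_j\equiv0\pmod d$. So
$a_j\ge d$, and therefore $\beta(G,V)\ge|a|\ge d+k_d$.
\end{proof}

\begin{corollary}\label{optimal}
Let $\ell$ be the least prime factor of $n$, and let $r\ge1$. Then
\[
\beta(G,V)\le s+\max\{n,\ r+n/\ell-1\}.
\]
Equality holds for $V=W_1\oplus W_{n/\ell}^{\oplus(r-1)}\oplus W_0^{\oplus s}$.
If $n$ is prime, equality holds for every $V$.
\end{corollary}

\begin{proof}
Note that $n/\ell$ is the largest proper divisor of $n$. Factoring out the kernel
of the action replaces $n$ by a divisor $n'\ge3$. This does not change $r$ and
$s$, and does not increase the claimed bound. So we may assume that $V$ is
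faithful. Then $k_d\le k-1$ for all $d>1$. Hence $d+k_d\le n/\ell+r+s-1$ for
$1<d<n$, while $n+k_n=n+s$ and $k=r+s$. The inequality now follows from Theorem
\ref{formula}.

If $n$ is prime, the same theorem gives $\beta(G,V)=\max\{r+s,n+s\}$. If $n$ is
composite, the module in the statement has $k_{n/\ell}=r+s-1$, and we apply the
theorem with $d=n/\ell$ and $d=n$.
\end{proof}

\begin{remark}\label{examples}
(a) Let $n=9$ and $V=W_1\oplus W_3^{\oplus7}$. The monomial
$x_1^3x_2x_3x_4y_5y_6y_7y_8$ is $\rho$-invariant. Its multidegree is rigid,
because $(1,\dots,1)\notin\Gamma$, as one sees modulo $3$. So its orbit sum is
indecomposable of degree $10$, whereas $s+\max\{r,n\}=9$. Weights of this kind
are used in \cite{KS2} to show that Schmid's lemma fails for composite $n$.

(b) The hypothesis for equality in Theorem \ref{formula} cannot be weakened to
faithfulness of $V$. For $n=15$ and $V=W_3\oplus W_5$ the rigid multidegrees are
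$(5,0)$, $(0,3)$ and $(5,3)$, so $\beta(G,V)=8$.

(c) If $r=0$, the rigid multidegrees are the non-zero vectors in $\{0,1\}^k$. We
recover the Noether number $\max\{2,k\}$ for $k$ copies of the regular
representation of the group of order two, see \cite{Ri}.
\end{remark}

\section{Generating invariants of arbitrary finite groups}\label{general}

In this section $F$ has characteristic $p>0$, $G$ is any finite group, and $V$
is any $G$-module. We put $S=F[V]$, fix a Sylow $p$-subgroup $P$ of $G$, and set
$m=[G:P]$. For subgroups $Q'\le Q$ of $G$, the relative transfer
$\Tr_{Q'}^Q\colon S^{Q'}\to S^Q$ sends $f$ to $\sum_{gQ'\in Q/Q'}g(f)$. It is
$S^Q$-linear and preserves degrees. For $Q\le P$ let
\[
T_Q=\sum_{Q'\lneq Q}\Tr_{Q'}^Q(S^{Q'}).
\]
This is a homogeneous ideal of $S^Q$, and it is zero for $Q=1$. For $h\in S^P$
and a coset $\xi=gP$ we write $\xi(h)=g(h)$. If $Q$ fixes the coset $\xi$, then
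$\xi(h)\in S^Q$.

We use Symonds' theorem \cite{Sy} in the form of a bound on secondary invariants:
\emph{if a finite group $Q$ acts linearly on $V$ and $f_1,\dots,f_d$ is a
homogeneous system of parameters of $S^Q$, then $S^Q$ is generated as an
$F[f_1,\dots,f_d]$-module in degrees at most $\sum_i(\deg f_i-1)$.}

The identity in the next proof is the one in Benson's simplification of
Fogarty's proof of the Noether bound, see \cite[Section 3.8]{DK}. We apply it
only to the cosets fixed by $Q$ and compute modulo $T_Q$. For earlier uses of
such quotients in invariant theory, see Fleischmann's survey \cite{Fl2}.

\begin{lemma}\label{benson}
Let $\delta\ge1$, and let $B$ be the subalgebra of $S^G$ generated by the
invariants of degree at most $m\delta$. Let $Q\le P$, and let $X$ be the set of
fixed points of $Q$ on $G/P$. For each $\xi\in X$ let $h_\xi\in S^P$ be
homogeneous with $1\le\deg h_\xi\le\delta$. Then
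\[
\prod_{\xi\in X}\xi(h_\xi)\in B_+S^Q+T_Q .
\]
\end{lemma}

\begin{proof}
For each $\eta\in X$ the product $\prod_{\xi\in X}(\xi(h_\xi)-\eta(h_\xi))$ is
zero, because its factor with $\xi=\eta$ is zero. We expand these products and
sum over $\eta$. With $h_I=\prod_{\xi\in I}h_\xi$ we obtain the equation
\[
\sum_{I\subseteq X}(-1)^{|I|}\Bigl(\sum_{\eta\in X}\eta(h_I)\Bigr)
\prod_{\xi\in X\setminus I}\xi(h_\xi)=0
\]
in $S^Q$. The cosets outside $X$ fall into $Q$-orbits with more than one element.
The sum of the $\eta(h_I)$ over such an orbit is a relative transfer from the
stabilizer in $Q$ of one of its points, so it lies in $T_Q$. Therefore
\[
\sum_{\eta\in X}\eta(h_I)\equiv\Tr_P^G(h_I)\pmod{T_Q}.
\]
For $I\ne\emptyset$ we have $1\le\deg h_I\le m\delta$, so $\Tr_P^G(h_I)\in B_+$.
Thus all terms with $I\ne\emptyset$ lie in $B_+S^Q+T_Q$. The term with
$I=\emptyset$ is $|X|\prod_{\xi\in X}\xi(h_\xi)$. Since $Q$ is a $p$-group,
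$|X|\equiv m\not\equiv0\pmod p$, and the claim follows.
\end{proof}

\begin{theorem}\label{sylow}
Let $f_1,\dots,f_d$ be a homogeneous system of parameters of $S^P$ whose degrees
are at most $\delta$, and put $t=\sum_i(\deg f_i-1)$. Then
\[
\beta(G,V)\le\max\{m\delta,\ t+(m-1)\delta\}.
\]
Moreover, the coinvariant algebra $S/S^G_+S$ is zero in all degrees above
$t+(m-1)\delta$.
\end{theorem}

\begin{proof}
Put $D=t+(m-1)\delta$ and let $B$ be as in Lemma \ref{benson}. We claim that for
every $Q\le P$, every homogeneous $f\in S^Q$ of degree greater than $D$ lies in
$B_+S^Q$. We use induction on $|Q|$.

Let $X$ be the set of fixed points of $Q$ on $G/P$. For $\xi\in X$ the
polynomials $\xi(f_1),\dots,\xi(f_d)$ lie in $S^Q$ and have the origin as their
only common zero. So they form a homogeneous system of parameters of $S^Q$. By
Symonds' theorem, every homogeneous element of $S^Q$ of degree $e>t$ can be
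written as $\sum_i\xi(f_i)f_i'$, where each $f_i'\in S^Q$ is zero or homogeneous
of degree $e-\deg f_i\ge e-\delta$. We apply this to $f$ with one element of $X$,
then to the resulting coefficients with a second element of $X$, and so on, until
each element of $X$ has been used once. This is possible because $|X|\le m$, so
that before each step the degrees are at least $\deg f-(m-1)\delta>t$. In the end
$f$ is written as an $S^Q$-linear combination of products
$\prod_{\xi\in X}\xi(f_{i_\xi})$. By Lemma \ref{benson}, $f\in B_+S^Q+T_Q$.

Hence $f$ is congruent modulo $B_+S^Q$ to a sum of elements $\Tr_{Q'}^Q(f')$,
where $Q'\lneq Q$ and $f'\in S^{Q'}$ is homogeneous of the same degree as $f$.
For $Q=1$ this sum is empty. By induction $f'\in B_+S^{Q'}$, and so
$\Tr_{Q'}^Q(f')\in B_+S^Q$. This proves the claim.

The case $Q=1$ gives the statement about coinvariants. If $f\in S^G$ is
homogeneous of degree greater than $D$, then the case $Q=P$ gives
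$f=m^{-1}\Tr_P^G(f)\in\Tr_P^G(B_+S^P)\subseteq B_+S^G$. By induction on the
degree, $S^G$ is generated by $B$ and the invariants of degree at most $D$.
\end{proof}

We now choose a particular system of parameters. Put
\[
c(V)=\dim V-\dim(V^*)^P=\dim\sum_{g\in P}(g-1)V .
\]

\begin{theorem}\label{bound}
For every finite group $G$ and every $G$-module $V$ we have
\[
\beta(G,V)\le\max\{\,|G|,\ c(V)(|P|-1)+|G|-|P|\,\}.
\]
In particular, if $P\neq1$ and $\dim V\ge2|G|$, then
$\beta(G,V)\le(\dim V)(|P|-1)$.
\end{theorem}

\begin{proof}
We use Dade's construction. Start with a basis of $(V^*)^P$. Its zero set is a
$P$-stable subspace of dimension $c(V)$. Suppose that the zero set of the
invariants chosen so far is a finite union of subspaces of dimension $j>0$.
These subspaces are permuted by $P$. As $F$ is infinite, there is a linear form
$u$ that vanishes identically on none of them, and then the same holds for each
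$g(u)$ with $g\in P$. After adjoining $\prod_{g\in P}g(u)$, the zero set is a
finite union of subspaces of dimension $j-1$. In this way we get a system of
parameters of $S^P$ that consists of linear forms and $c(V)$ forms of degree
$|P|$. Theorem \ref{sylow} with $\delta=|P|$ and $t=c(V)(|P|-1)$ gives the first
claim.

By Nakayama's lemma, $V$ is generated as an $FP$-module by $\dim V-c(V)$
elements. So $\dim V-c(V)\ge\dim V/|P|$. Under the assumptions of the second
claim we get $(\dim V-c(V))(|P|-1)\ge\frac12\dim V\ge|G|$. Hence both entries of
the maximum are at most $(\dim V)(|P|-1)$.
\end{proof}

For all groups of twice odd order, this determines the Noether number in
characteristic two up to an additive term that does not depend on $V$.

\begin{corollary}\label{twiceodd}
Let $p=2$ and $|G|\equiv2\pmod4$. Let $\sigma\in G$ be an involution and let $c$
be the rank of $\sigma-1$ on $V$. Then $c\le\frac12\dim V$ and
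\[
c\le\beta(G,V)\le\max\{|G|,\ c+|G|-2\}.
\]
\end{corollary}

\begin{proof}
As a module for $P=\langle\sigma\rangle$, the space $V$ is a sum of $c$ regular
modules and some trivial modules. So $c=c(V)\le\frac12\dim V$, and the upper
bound is Theorem \ref{bound}.

For the lower bound we use Kemper's theorem \cite{Ke} that
$\beta(G',V)\le\beta(G,V)$ if $G'$ is the pointwise stabilizer in $G$ of a
subspace of $V$. Take the subspace $V^\sigma$. Then $G'$ has twice odd order, so
$G'=HP$ with a normal subgroup $H$ of odd order. We have $V=V^H\oplus V'$ for a
$G'$-submodule $V'$. Since $V^\sigma\subseteq V^H$, the $2$-group $P$ fixes no
non-zero vector of $V'$, which forces $V'=0$. So $\beta(G',V)=\beta(P,V)\ge c$ by
Remark \ref{examples}(c).
\end{proof}

We turn to the sharpness of Theorem \ref{bound}. Let $q>1$ be a power of $p$, and
let $P$ be the additive group of $\FF_q\subseteq F$. We let $\tau\in P$ act on
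$R_l=F[z_1,w_1,\dots,z_l,w_l]$ by $z_i\mapsto z_i$ and
$w_i\mapsto w_i+\tau z_i$. The action preserves the multigrading by the degrees
in the pairs $(z_i,w_i)$. It is well known that
$R_1^P=F[z_1,\,w_1^q-z_1^{q-1}w_1]$. For $q=p$ the following lemma is known, see
\cite{Ri} and \cite{SW}. We give a direct proof for all $q$.

\begin{lemma}\label{theta}
For $l\ge3$ the invariant
$\Theta=\sum_{\tau\in\FF_q}\prod_{i=1}^l(w_i+\tau z_i)^{q-1}$ is indecomposable
in $R_l^P$.
\end{lemma}

\begin{proof}
Let $f\in R_l^P$ have multidegree $\alpha$ with all $\alpha_j\le q-1$. We set all
$z_j$ equal to $1$. Then $f$ becomes a polynomial of degree at most $\alpha_j$ in
$w_j$ which is unchanged when the same $\tau\in\FF_q$ is added to all variables.
Its coefficient of $w_j^{\alpha_j}$ is a polynomial in the other variables with
the same properties. In particular, when $f$ is viewed as a polynomial over
$F[w_i]$, its coefficient of $\prod_{j\ne i}w_j^{\alpha_j}$ is an
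$\FF_q$-translation invariant polynomial in $w_i$ of degree less than $q$. So it
is a constant, which we call $\kappa_i(f)$. We need two facts.

(i) \emph{Let $\kappa_i(f)\ne0$, and let $J$ be a set of indices with $i\notin J$
and $\alpha_J:=\sum_{j\in J}\alpha_j<q$. Then $\alpha_J\le\alpha_i$.} To see
this, pass to the coefficient of $w_j^{\alpha_j}$ for all $j\notin J\cup\{i\}$,
so that $f=f((w_j)_{j\in J},w_i)$. The polynomials $f$ and
$f((w_j-w_i)_{j\in J},0)$ have degree less than $q$ in $w_i$ and agree for all
$w_i\in\FF_q$. Hence they are equal. The coefficient of $w_i^{\alpha_J}$ in the
second one is $\pm\kappa_i(f)\neq0$, so $\alpha_J\le\alpha_i$.

(ii) \emph{If $\alpha=(q-1,\dots,q-1)$, then $\kappa_i(f)$ does not depend on
$i$.} Indeed, $\sum_{\tau\in\FF_q}\tau^e$ is $0$ for $0\le e<q-1$ and is $-1$ for
$e=q-1$. So $(-1)^{l-1}\kappa_i(f)$ is the sum of the values of $f$ at the points
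of $\FF_q^l$ with $w_i=0$. For each $i$ these points form a set of
representatives for the cosets of $\FF_q\cdot(1,\dots,1)$, and $f$ is constant on
these cosets.

We have $\kappa_1(\Theta)=-1$. Suppose that $\Theta$ is decomposable. Then there
are invariants $f,f'$ of non-zero multidegrees $\alpha,\alpha'$ with
$\alpha+\alpha'=(q-1,\dots,q-1)$ and $\kappa_1(ff')\ne0$. By (ii),
$\kappa_i(f)\kappa_i(f')=\kappa_i(ff')\ne0$ for all $i$. By (i) with $|J|=1$, all
entries of $\alpha$ are equal, say to $a$, and $0<a<q-1$. After interchanging $f$
and $f'$ if necessary, we have $2a\le q-1$. Now (i) with $|J|=2$ gives $2a\le a$,
a contradiction.
\end{proof}

\begin{theorem}\label{sharp}
Let $m\ge1$ be coprime to $p$, let $c\ge5$, and let $G=P\times\ZZ/m\ZZ$ with
$P=\FF_q$. Let $e$ be the largest integer in $\{1,\dots,q-1\}$ that is coprime to
$m$. Then there is a $G$-module $V$ with $c(V)=c$ and
\[
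\beta(G,V)\ \ge\ c\,(|P|-1)+|G|-|P|-(q-1-e).
\]
So $\beta(G,V)$ is within $q-2$ of the bound in Theorem \ref{bound}, and it equals
this bound if $m$ is coprime to $q-1$.
\end{theorem}

In particular, the upper bound of Corollary \ref{twiceodd} is attained for every
twice odd order and every $c\ge5$.

\begin{proof}
Let $F[V]=R_c$ with the above action of $P$, so that $c(V)=c$. Choose
$\zeta\in F^*$ of order $m$. Let a generator $\gamma$ of $\ZZ/m\ZZ$ multiply
$z_{c-1},w_{c-1}$ by $\zeta$, multiply $z_c,w_c$ by $\zeta^e$, and fix the other
variables. Then
\[
\Phi=\sum_{\tau\in\FF_q}(w_c+\tau z_c)^{qm-1}(w_{c-1}+\tau z_{c-1})^{e}
\prod_{i=1}^{c-2}(w_i+\tau z_i)^{q-1}
\]
is $G$-invariant, and its degree $qm-1+e+(c-2)(q-1)$ is the claimed lower bound.
We show that $\Phi$ is indecomposable.

Let $\pi\colon R_c\to R_{c-2}$ be the substitution $z_{c-1},z_c\mapsto0$ and
$w_{c-1},w_c\mapsto1$. It is a $P$-equivariant homomorphism with
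$\pi(\Phi)=\Theta$. Consider a $G$-invariant $f$ of multidegree
$(0,\dots,0,a,b)$ with $a\le e$ and $b\le qm-1$, and assume that $\pi(f)\ne0$.
Substituting in the last pair only, we get a $P$-invariant of degree $a$ in
$z_{c-1},w_{c-1}$ that is not divisible by $z_{c-1}$. By the description of
$R_1^P$, this implies $q\mid a$, so $a=0$. In the same way $q\mid b$. Invariance
under $\gamma$ gives $m\mid eb$. Hence $qm\mid b$, and so $b=0$.

Now suppose that $\Phi$ is a sum of products of two multihomogeneous
$G$-invariants of positive degree, each product having the multidegree of $\Phi$.
By the previous paragraph, $\pi$ maps each factor to zero or to a homogeneous
$P$-invariant of positive degree. Then $\Theta$ is decomposable in $R_{c-2}^P$,
contrary to Lemma \ref{theta}.
\end{proof}

\section{Separating invariants}\label{separating}

We keep the assumption that $F$ has characteristic $p>0$. We use three facts from
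Kohls and Kraft \cite[Theorems B and C, Proposition 3]{KK}. First,
$\beta_{\sep}(G)\le|N|\,\beta_{\sep}(G/N)$ for every normal subgroup $N$ of $G$.
Second, $\beta_{\sep}(G)=|G|$ if $G$ is cyclic. Third, $\beta_{\sep}(G)$ is the
least degree that suffices to separate the orbits in the regular representation
$FG$.

The first fact is an equality for normal $p$-subgroups. The proof extends the
evaluation of orbit sums at a fixed point that is used in \cite{KK} for
$p$-groups. Related lower bounds are given in \cite{EK}.

\begin{lemma}\label{normal}
If $N$ is a normal $p$-subgroup of a finite group $G$, then
$\beta_{\sep}(G)=|N|\,\beta_{\sep}(G/N)$.
\end{lemma}

\begin{proof}
Let $V=FG$, with coordinate functions $x_g$ for $g\in G$. The subspace $U=V^N$
consists of the vectors whose coordinates are constant on the cosets of $N$. It is
the regular representation of $G/N$. Every $f\in F[V]^G$ is a linear combination
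of $N$-orbit sums of monomials. All monomials in one $N$-orbit have the same
restriction to $U$, and the length of the orbit is a power of $p$. So only the
$N$-fixed monomials contribute to $f|_U$. These are products of the monomials
$\prod_{h\in N}x_{hg}$, whose restrictions to $U$ are $|N|$-th powers. Since $F$
is perfect, $f|_U=\phi^{|N|}$ for some $\phi\in F[U]$ of degree at most
$\deg f/|N|$. The polynomial $\phi$ is invariant because $|N|$-th roots in $F[U]$
are unique.

Two points of $U$ in different orbits are separated by some $f\in F[V]^G$ of
degree at most $\beta_{\sep}(G)$, and hence by the corresponding $\phi$. This
shows that $\beta_{\sep}(G/N)\le\beta_{\sep}(G)/|N|$.
\end{proof}

\begin{theorem}\label{betasep}
Let $n\ge2$, and let $n_p$ be the largest power of $p$ that divides $n$. Then
$\beta_{\sep}(D_{2n})=n+n_p$.
\end{theorem}

The case $n=n_p$ is contained in \cite[Theorem C]{KK}. For odd $p$ and
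$n\ne n_p$, the estimate in \cite[Example 2]{KK} is
$n\le\beta_{\sep}(D_{2n})\le\frac32n$. The non-modular case, that is,
$\beta_{\sep}(D_{2n})=n+1$ for $p\nmid2n$, is due to Domokos and Schefler
\cite[Theorem 2.1]{DS}, and we use it in the proof.

\begin{proof}
The rotations of $p$-power order form a normal subgroup of order $n_p$ with
quotient $D_{2n/n_p}$. By Lemma \ref{normal} it is enough to show that
$\beta_{\sep}(D_{2n})=n+1$ for all $n\ge1$ with $p\nmid n$. For $n=1$ the group is
cyclic of order two. For $n\ge2$ and odd $p$ we are in the non-modular case.

So let $p=2$ and let $n\ge3$ be odd. We return to the notation of Section
\ref{notation}. The regular representation is induced from that of
$\langle\rho\rangle$, so it is $\bigoplus_{j\in\ZZ/n\ZZ}W_j$. Here $k=n$ and
$k_d=n/d$. Since $d+n/d\le n+1$ for every divisor $d$ of $n$, Theorem
\ref{formula} shows that its invariants are generated in degrees at most $n+1$.
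Hence $\beta_{\sep}(D_{2n})\le n+1$.

For the lower bound we use the example from \cite{KS}. The rigid multidegrees of
$W_1\oplus W_0$ are $(n,0)$, $(0,1)$ and $(n,1)$. By Theorem \ref{generators} the
invariant ring is generated by
\[
x_1y_1,\quad x_2y_2,\quad x_1^n+y_1^n,\quad x_2+y_2,\quad x_1^nx_2+y_1^ny_2 .
\]
Only the last of these separates the points with coordinates
$(x_1,y_1,x_2,y_2)=(0,1,1,0)$ and $(0,1,0,1)$. So these points lie in different
orbits, and no invariant of degree at most $n$ separates them.
\end{proof}

\end{document}
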